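# Conditional Outcome Coupling: Simple Treatment Effects Identify the Joint Law of the Potential Outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

Methods for heterogeneous treatment effects, including the conditional quantile comparator (CQC), rest on the premise that a treatment's effect is simpler than the untreated response. They target contrasts of marginal distributions, because the joint law of the potential outcomes is not identified in general. We show that the same premise identifies the joint law when it is placed on the *response kernel*, the law of the treated outcome given the untreated outcome and the covariates. For almost every untreated distribution of a given complexity, the observed data determine the kernel within any class of smaller metric entropy. Outcomes may be continuous, the kernel may depend on every covariate, and no rank invariance or copula model is assumed. On the Hölder scale the threshold is exact: with a $\beta$-smooth baseline, $\gamma$-smooth kernels are identified if $\gamma>\beta$ and not if $\gamma\le\beta$. Above the threshold, the CQC is smooth if and only if it equals each individual's treated outcome. We give estimators with polynomial error bounds. For finite outcomes under a known design we also find the exact minimax rate, which has an elbow and improves as the baseline becomes rougher.

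## 1 Introduction

Whether a treatment helps a given person, and how many people it harms, are questions about the joint law of the potential outcomes $(Y_0,Y_1)$. The usual estimands for heterogeneous treatment effects avoid this law. The conditional average treatment effect (CATE) depends only on the two conditional marginals. So does the CQC of Givens et al. (2024), a conditional form of the quantile matching of Doksum (1974). The theory of both estimands exploits the possibility that the effect varies with the covariates more simply than the responses do (Kennedy, 2023; Kennedy et al., 2024; Givens et al., 2026). Givens et al. (2024) point out two limitations of the CQC. Their examples of smoothness all have a deterministic effect, and the CQC has no interpretation for an individual.

The obstacle is that even a randomised trial reveals only the marginals. One response is to report bounds (Heckman et al., 1997; Fan and Park, 2010; Kallus, 2022). Point identification has been obtained from rank invariance (Chernozhukov and Hansen, 2005), a specified form of dependence (Liang, 2026), support restrictions (Koch and Imai, 2026), or proxies for a latent rank (Shin, 2024).

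The closest work is that of Wu and Mao (2025) and Shahn and Madigan (2025). They treat categorical outcomes and assume that the law of $Y_1$ given $Y_0$ is exactly invariant across trials or strata, while the law of $Y_0$ varies. The trial or stratum then acts as an instrument, much as in ecological regression (Goodman, 1953). Shahn and Madigan argue that this exclusion restriction can rarely hold exactly. Braun et al. (2026) use a related exclusion to identify and test counterfactual maps.

We show that no variable needs to be excluded. It is enough that the law of $Y_1$ given $(Y_0,X)$ comes from a simpler class than the law of $Y_0$ given $X$. Variation in the baseline that the simpler class cannot imitate then does the work of an instrument.

Related ideas have been used for regression coefficients, in identification through a nonlinear first stage (Gao and Wang, 2023) and through an exposure that is rougher than a spatial confounder (Paciorek, 2010; Huang, 2026). Genericity of completeness conditions is studied by Chen et al. (2014) and Andrews (2017). Our notion of genericity, and the comparison of a covering number with a small-ball probability, come from the theory of prevalence and embeddings (Sauer et al., 1991; Hunt et al., 1992).

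Our contributions are the following.

- We identify the joint law, for almost every baseline, in any model whose entropy is below that of the baseline (Theorem 1).
- We find the exact Hölder threshold, and show that above it a smooth CQC is equivalent to rank invariance (Theorem 2).
- We turn arbitrary estimates of the marginals into an estimate of the coupling (Proposition 3).
- We obtain the exact minimax rate in a model covering finite outcomes (Theorem 4).

## 2 Set-up

We observe IID copies of $(Y,X,A)$, with covariates $X\in\mathcal X$, treatment $A\in\{0,1\}$ and response $Y=Y_A$. We assume $Y_a\perp A\mid X$ and $0<P(A=1\mid X)<1$. The observed law then determines, and is determined by, the law of $(X,A)$ and the conditional marginals $F_a(\cdot|x)$ of $Y_a$.

Both outcomes lie in $\mathcal Y$, which is either $[0,1]$ or a finite subset of it with at least two points. Each outcome may be rescaled separately. Let $\nu$ be the uniform law on $\mathcal Y$. Let $e_0=1,e_1,\dots$ be an orthonormal basis of $L^2(\nu)$ made of bounded functions, such as cosines or Legendre polynomials. For a function $k(y,x)$, write
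$$k_j(x)=\int k(y,x)e_j(y)\,\nu(dy).$$

Let $\mu$ be a probability measure equivalent to the law of $X$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, and $|\cdot|$ is the Euclidean norm. When $\mathcal X=[0,1]^d$ we take $\mu$ to be Lebesgue measure. The Hölder space $C^\gamma$ consists of functions $g$ with bounded derivatives up to order $\lceil\gamma\rceil-1$, those of top order being Hölder with exponent $\gamma+1-\lceil\gamma\rceil$ and constant $[g]_\gamma$. Constants $c,C$ may change from line to line.

### 2.1 Introducing the response kernel

**Definition 1.** The *baseline* $f(y|x)$ is the $\nu$-density of $Y_0$ given $X=x$. The *response kernel* $K(\cdot|y,x)$ is the law of $Y_1$ given $Y_0=y$ and $X=x$.

The baseline is identified, so identifying the law of $(X,Y_0,Y_1)$ amounts to identifying $K$. For $\phi:\mathcal Y\to[-1,1]$, put
$$k^\phi(y,x)=E[\phi(Y_1)\mid Y_0=y,X=x],\qquad m(x)=E[\phi(Y)\mid X=x,A=1].$$
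The law of total expectation gives
$$m=T_fk^\phi,\qquad T_fk(x):=\int k(y,x)f(y|x)\,\nu(dy)=\sum_{j\ge0}k_j(x)f_j(x),\tag{1}$$
where $f_0=1$. This is the conditional form of the equation used by Wu and Mao (2025). At each $x$ it is a single equation for an unknown function of $y$.

For $\mathcal Y=[0,1]$, the CQC is $g^*(y|x)=F_1^{-1}(F_0(y|x)|x)$. The point mass at $g^*(y|x)$ is one of the many kernels consistent with the data. *Rank invariance* is the statement that $Y_1=g^*(Y_0|X)$ almost surely.

### 2.2 Exploring the response kernel

**Example 1 (Binary outcomes).** Let $\mathcal X=[0,1]^d$ and $\mu_a(x)=P(Y_a=1\mid X=x)$. Write $P(Y_1=1\mid Y_0=y,X=x)=u(x)+b(x)y$, so that (1) reads $\mu_1=u+b\mu_0$.

Suppose $(u,b)$ and $(u',b')$ are two solutions in $C^\gamma$. On the open set $\{b\ne b'\}$ we have $\mu_0=(u'-u)/(b-b')$, which is locally $C^\gamma$. So if $\mu_0$ is not $C^\gamma$ on any open set, the solution is unique and the probability of harm is identified.

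**Example 2 (Smooth mechanisms).** For $\mathcal X=[0,1]^d$, let $\mathcal K_\gamma$ be the set of kernels such that
$$\sup_y\big\|E[Y_1^i\mid Y_0=y,X=\cdot\,]\big\|_{C^\gamma}<\infty\quad\text{for each integer }i\ge1.$$
No regularity in $y$ is required, and no bound on the norms is specified. The class contains every mechanism $Y_1=G(Y_0,X,U)$ with $U\perp(Y_0,X)$ and $\sup_{y,u}\|G(y,\cdot,u)\|_{C^\gamma}<\infty$. The noise $U$ is arbitrary and $G$ need not be monotone. This is a stochastic version of the general smoothness example of Givens et al. (2024).

## 3 Identification

### 3.1 Generic baselines

Some baselines are uninformative, for instance those that do not depend on $x$. To describe a typical baseline of a given complexity, we add a small random series to an arbitrary one.

**Assumption 1.**

(a) The weights $\lambda_0=1$ and $\lambda_j>0$ satisfy $\sum_j\lambda_j\|e_j\|_\infty<\infty$.

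(b) The functions $\psi_i$ are orthonormal in $L^2(\mu)$. They are divided into blocks $I_l$ of sizes $N_l\to\infty$, with $\sum_{i\in I_l}\psi_i(x)^2\ge c_0N_l$ for all $x$.

(c) The amplitudes $s_l>0$ satisfy $\sum_ls_lN_l^{-1/2}\sum_{i\in I_l}|\psi_i(x)|\le C_0$ for all $x$.

(d) The centre $f^\circ$ is a baseline with $f^\circ\ge c_0>0$ and $\|f_j^\circ\|_\infty\le C_0\lambda_j$.

With independent uniform signs $\xi_{ji}$, define
$$f_j=f_j^\circ+t\lambda_j\sum_l\frac{s_l}{\sqrt{N_l}}\sum_{i\in I_l}\xi_{ji}\psi_i,\qquad j\ge1.\tag{2}$$
Here $t>0$ is any number small enough that $f\ge c_0/2$ for all signs. A statement holds for *almost every baseline* if it has probability one under (2). The centre is arbitrary and $t$ may be as small as we wish.

Block $l$ contributes $N_l$ degrees of freedom at resolution $s_l$. These two sequences measure the complexity of the baseline.

**Example 3 (Hölder baselines).** Let $\mathcal X=[0,1]^d$ and let $\beta>0$ be a non-integer. Take periodised Daubechies wavelets with more than $\beta$ continuous derivatives (Daubechies, 1992). Starting from a large level, group them into blocks of a fixed, large number of consecutive levels, and set $s_l=N_l^{-\beta/d}$. Assume that $\|f_j^\circ\|_{C^\beta}\le C_0\lambda_j$ and that $\sum_j\lambda_j^{r_0}<\infty$ for some $0<r_0<d/(d+\beta)$. The last condition asks for some smoothness in $y$ and is void for finite outcomes.

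Parts (b) and (c) of Assumption 1 then hold, and $\|f_j\|_{C^\beta}\le C\lambda_j$ for all signs (Appendix A.2).

Roughness is not essential. A trigonometric system with rapidly decreasing $s_l$ satisfies (b) and (c) and gives infinitely differentiable perturbations.

### 3.2 Identifying simple kernels

Define
$$\|k\|_\lambda=\sum_{j\ge0}\lambda_j\|k_j\|.$$
This norm vanishes only if $k=0$ almost everywhere, and it is at most a constant times the $L^2(\nu\otimes\mu)$ norm. For a class $\mathcal G$, let $\mathcal H(\varepsilon)$ be the logarithm of the least number of sets of $\|\cdot\|_\lambda$-diameter at most $\varepsilon$ that cover $\mathcal G$.

**Theorem 1 (Simplicity identifies the coupling).** Let Assumption 1 hold, and let $\mathcal G$ be any class of measurable functions $\mathcal Y\times\mathcal X\to[-1,1]$.

(a) Suppose $\mathcal H(\eta s_l)=o(N_l)$ as $l\to\infty$, for every $\eta>0$. Then for almost every baseline, $T_f$ is injective on $\mathcal G$ and has a uniformly continuous inverse.

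(b) Suppose $s_l\asymp N_l^{-1/q}$, $N_{l+1}\le CN_l$, and $\mathcal H(\varepsilon)\le C\varepsilon^{-p}$ with $0<p<q$. Suppose also that $\sum_j\lambda_j^r<\infty$ for some $r\in(0,1)$. Then for almost every baseline there is $C(f)<\infty$ such that
$$\|k-k'\|_\lambda\le C(f)\,\|T_fk-T_fk'\|^\kappa\quad\text{for all }k,k'\in\mathcal G,\qquad \kappa=(1-r)\frac{q-p}{q+2}.\tag{3}$$

A law on $[0,1]$ is determined by its moments. So if a model places each conditional moment of $Y_1$ in a class satisfying (a), or in a countable union of such classes, it identifies the law of $(X,Y_0,Y_1)$. In particular, it identifies the distribution of $Y_1-Y_0$ and the fraction harmed $P(Y_1<Y_0)$.

The exceptional set of baselines does not depend on the kernel. The true kernel may therefore depend on $f$ in any way, provided it stays in the class.

**Remark 1 (The model can be refuted).** Under the condition in (a), suppose the treated regression $m$ receives its own independent random series of the form in (2). Then almost surely $m$ is at positive distance from $T_f\mathcal G$ (Appendix A.1). Simplicity of the kernel is thus a strong restriction on the observed law.

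### 3.3 Smooth kernels and the CQC

**Theorem 2 (Exact Hölder threshold).** Consider the baselines of Example 3.

(a) For almost every baseline and every $\gamma>\beta$, two kernels in $\mathcal K_\gamma$ that give the same observed law are equal almost everywhere.

(b) Let $\gamma\le\beta$. For every baseline, every $K\in\mathcal K_\gamma$ and every $\eta\in[-1,1]$, some kernel in $\mathcal K_\gamma$ gives the same observed law as $K$ and has
$$\operatorname{Cov}(Y_0,Y_1\mid X)=\eta\operatorname{Var}(Y_0\mid X)\operatorname{Var}(Y_1\mid X).$$

(c) Let $\mathcal Y=[0,1]$ and $\gamma>\beta$. Suppose the baseline lies outside the null set in (a) and the true kernel lies in $\mathcal K_\gamma$. Then $Y_1=g^*(Y_0|X)$ almost surely if and only if $g^*$ has a $[0,1]$-valued version with $\sup_y\|g^*(y|\cdot)\|_{C^\gamma}<\infty$.

By (b), at or below the threshold not even the sign of the conditional correlation is identified, unless $Y_1$ is a function of $X$. The case $\gamma=\beta$ also shows that $p<q$ cannot be weakened to $p\le q$ in Theorem 1.

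Part (c) addresses both limitations of the CQC noted in Section 1. For smooth mechanisms and generic baselines, a smooth CQC with a non-deterministic effect does not exist. Whenever the CQC is smooth, it *is* the individual's treated outcome. Within $\mathcal K_\gamma$, rank invariance is therefore a property of the observed law. When it fails, $k^\phi$ with $\phi(y)=y$ is still identified and gives the individual's expected treated outcome.

**Remark 2.** The kernel may be rougher than the baseline if it is simpler in another way. Suppose each conditional moment is a sum of $d$ univariate functions of the covariates, with $C^\gamma$ norms bounded uniformly in $y$. Then the proof of (a) applies as soon as $\gamma>\beta/d$.

## 4 Estimation procedure

### 4.1 Estimating the kernel from arbitrary marginal estimates

Fix $\phi$ and write $k^*=k^\phi$. Let $\hat f$ and $\hat m$ be any estimates computed from the untreated and treated samples, with total error
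$$\Delta=\|\hat m-m\|+\Big\|\int|\hat f(y|\cdot)-f(y|\cdot)|\,\nu(dy)\Big\|.$$
Let $\hat k\in\mathcal G$ minimise $\|\hat m-T_{\hat f}k\|$ to within $1/n$. The propensity score is not used.

**Proposition 3.** Let $f$ be drawn from (2) and satisfy (3), and let $\eta=\inf_{k\in\mathcal G}\|k-k^*\|_\lambda$. Then
$$\|\hat k-k^*\|_\lambda\le C'(f)\,(\Delta+\eta+1/n)^\kappa.$$
Suppose further that $k^*\in\mathcal G$ and $\Delta\le\bar\Delta$. Then the set $\{k\in\mathcal G:\|\hat m-T_{\hat f}k\|\le\bar\Delta\}$ contains $k^*$, whether or not (3) holds. Under (3) its diameter is at most $C(f)(4\bar\Delta)^\kappa$.

Polynomial rates for the marginals thus give a polynomial rate for the coupling, including for continuous outcomes in observational studies. The term $\eta$ bounds the cost of a kernel that is only approximately simple.

### 4.2 Minimax rate of the kernel estimator

We now find the exact cost of never seeing both outcomes. Let $\mathcal X=[0,1]^d$ and $0<\beta<\gamma$, with $\beta$ a non-integer. Fix a $\phi$ that is not $\nu$-almost everywhere constant, an integer $J\ge1$ and a radius $L\ge2$.

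Take a tensor Daubechies wavelet with at least $\lceil2\gamma\rceil$ continuous derivatives that annihilates polynomials of degree at most $2\gamma$. Rescale it by a power of two to obtain a function $\psi$ of unit norm supported in $[0,1]^d$. For a dyadic cube $Q$ of level $v$, meaning side $2^{-v}$, with lower corner $x_Q$, set
$$\psi_Q(x)=2^{vd/2}\psi(2^v(x-x_Q)).$$
These functions form part of the wavelet basis, so they are orthonormal.

**Assumption 2.**

(a) For $a\in\{0,1\}$, the function $\rho_a(x)$, the density of $X$ times $P(A=a\mid X=x)$, is known and bounded above and away from zero.

(b) $k^\phi(y,x)=\sum_{j=0}^Jk_j(x)e_j(y)$, with $\|k_j\|_{C^\gamma}\le L$.

(c) $\|f_j\|_{C^\beta}\le L$ for $1\le j\le J$.

(d) Put $z_Q=(\langle f_j,\psi_Q\rangle)_{j=1}^J$. For every $v\ge v_0$ and every dyadic cube $R$ of side at least $v^22^{-v}$,
$$\sum_{Q\subset R\text{ of level }v}z_Qz_Q^\top\succeq c_*2^{-2v\beta}\mu(R)\,I.$$

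With $J=|\mathcal Y|-1$, the expansion in (b) is no restriction for finite outcomes. For continuous outcomes it covers regressions that are polynomial in $Y_0$.

Part (d) says that the baseline is no smoother than $\beta$ in any direction. It is a matrix version of the self-similarity conditions of Picard and Tribouley (2000) and Giné and Nickl (2010). Almost every baseline of Example 3, built from this wavelet basis, satisfies it for some $c_*$ and $v_0$ (Appendix A.4).

Our estimator regresses the fine wavelet coefficients of $m$ on those of the baseline. The estimated regressors can be mostly noise, so we use the split-sample instrumental variable device of Angrist and Krueger (1995).

**Algorithm 1 (Estimation of $k^\phi(\cdot,x_0)$).** The inputs are the data, a point $x_0$ and dyadic bandwidths $H>h$.

1. Choose a dyadic cube $R\ni x_0$ of side $H$. Put $p_\alpha(x)=((x-x_0)/H)^\alpha$ for multi-indices of degree less than $\gamma$. Split the data into two halves.
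2. On each half $s\in\{1,2\}$, for each dyadic $Q\subset R$ of side $h$ and each $1\le j\le J$, let $\hat Z^{(s)}_{Q,(j,\alpha)}$ and $\hat w^{(s)}_Q$ be the sample means of
$$\frac{1-A}{\rho_0(X)}\,p_\alpha(X)e_j(Y)\psi_Q(X)\qquad\text{and}\qquad\frac{A}{\rho_1(X)}\,\phi(Y)\psi_Q(X).$$
3. Solve $\hat Z^{(1)\top}\hat Z^{(2)}\hat\theta=\hat Z^{(1)\top}\hat w^{(2)}$, taking $\hat\theta=0$ if the matrix is singular. Project $\hat\theta$ onto a fixed ball containing all Taylor coefficient vectors allowed by Assumption 2(b). Set $\hat k_j=\hat\theta_{j,0}$ for $j\ge1$.
4. Let $W$ be the polynomial of degree less than $\gamma$ on $R$, extended by zero, such that $\int WP=P(x_0)$ for all such polynomials $P$. Compute $\hat Z_W$ and $\hat w_W$ as in step 2, with $W$ in place of $\psi_Q$. Set $\hat k_0=\hat w_W-\hat Z_W^\top\hat\theta$ and return $\sum_{j=0}^J\hat k_je_j$.

**Theorem 4 (Exact minimax rate).** Let $\mathcal P$ be the set of laws satisfying Assumption 2, for fixed $\rho_0,\rho_1$, sufficiently small $c_*$ and sufficiently large $v_0$. Define
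$$A_1=2+\frac d\gamma+\frac{2\beta}{\gamma-\beta},\qquad A_2=1+\frac d{2\gamma}+\frac{4\beta+d}{2(\gamma-\beta)},\qquad\varepsilon_n=n^{-1/\max(A_1,A_2)}.$$
Then, uniformly over $x_0\in[0,1]^d$,
$$\inf_{\hat k}\sup_{P\in\mathcal P}E_P\|\hat k-k^\phi(\cdot,x_0)\|_{L^2(\nu)}\asymp\varepsilon_n.$$
Algorithm 1 with $H\asymp\varepsilon_n^{1/\gamma}$ and $h\asymp\varepsilon_n^{1/(\gamma-\beta)}$ attains this rate, for any $c_*>0$ and any $v_0$.

The rate has an elbow at $d\beta=2\gamma(\gamma-\beta)$. For larger $\beta$, the term $A_2$ is active and the individual baseline coefficients in use lie below the noise level. A similar second-order regime appears for the CATE (Kennedy et al., 2024).

The role of $\beta$, however, is reversed. As $\beta\uparrow\gamma$ the exponent tends to zero, in agreement with Theorem 2. As $\beta\downarrow0$ it tends to $\gamma/(2\gamma+d)$, the exponent available if both potential outcomes were observed. For small $\beta$, the kernel is estimated faster than the usual rate $n^{-\beta/(2\beta+d)}$ for the baseline itself.

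For finite outcomes, taking $\phi$ to be each indicator in turn estimates all transition probabilities. Weighting these over an independent untreated sample estimates the fraction harmed with error $O(\varepsilon_n)$.

## 5 Limitations

Simplicity of the kernel is an assumption about both potential outcomes at once. The data can refute it but cannot confirm it. It can fail when an unobserved variable affects both outcomes and depends on $X$ in a complicated way. Theorem 2(c) relies on it.

Theorem 1 concerns almost every baseline and does not certify a particular one. The set in Proposition 3 remains valid at uninformative baselines, but need not shrink there.

We do not claim that the exponent $\kappa$ is optimal. Theorem 4 is sharp, but assumes a known design, known smoothness and a finite expansion in $y$. The optimal rates for fully nonparametric continuous outcomes and for averages such as the fraction harmed remain open. We report no numerical experiments.

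## 6 Conclusion

The idea that an effect is simpler than the baseline has mainly been used to speed up the estimation of marginal contrasts. Applied to the response kernel, it identifies the joint law of the potential outcomes, at an exact smoothness threshold. It also determines when the CQC describes individuals, and not only their quantiles.

## A Additional theory

### A.1 Proof of identification

By Assumption 1, $\|f_j\|_\infty\le C_1\lambda_j$ for a constant $C_1$ that does not depend on the signs. Hence, for bounded $D$,
$$\|T_fD\|\le C_1\|D\|_\lambda,\qquad\|D_0\|\le\|T_fD\|+C_1\sum_{j\ge1}\lambda_j\|D_j\|.\tag{4}$$
Put $\mathcal D=\mathcal G-\mathcal G$. Since $\int|e_j|\,d\nu\le1$, every $D\in\mathcal D$ has $\|D_j\|_\infty\le2$.

**Lemma 5.** Let $\xi$ be uniform on $\{-1,1\}^N$. Let $M:\mathbb R^N\to L^2(\mu)$ be linear, with operator norm at most 1 and Hilbert–Schmidt norm $\tau$. For every $w\in L^2(\mu)$,
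$$P(\|M\xi+w\|\le\tau/2)\le Ce^{-\tau^2/256}.$$

*Proof.* The function $F(\xi)=\|M\xi+w\|$ is convex and 1-Lipschitz. For such functions of independent variables in $[-1,1]$, Talagrand (1996) gives
$$P(|F-\operatorname{med}F|\ge s)\le4e^{-s^2/16}.$$
Integrating, $E(F-\operatorname{med}F)^2\le64$. Since $EF^2=\tau^2+\|w\|^2$, it follows that $\operatorname{med}F\ge\tau-8$. For $\tau\ge32$ take $s=\tau/4$. Smaller $\tau$ is absorbed in $C$. ∎

**Lemma 6.** For $j\ge1$ and $\delta>0$, let $\mathcal D_{j,\delta}=\{D\in\mathcal D:\|D_j\|\ge\delta\}$. There are constants $c_1,c_2,c_3,C>0$ such that, for all $j,\delta,l$,
$$P\Big(\inf_{D\in\mathcal D_{j,\delta}}\|T_fD\|<c_1\lambda_js_l\delta\Big)\le C\exp\big\{2\mathcal H(c_2\lambda_js_l\delta)-c_3\delta^2N_l\big\}.\tag{5}$$

*Proof.* Fix $D\in\mathcal D_{j,\delta}$ and condition on all signs except $\xi=(\xi_{ji})_{i\in I_l}$. Then
$$T_fD=2t\lambda_js_lN_l^{-1/2}(M\xi+w),\qquad M\xi=\tfrac12D_j\sum_{i\in I_l}\xi_{ji}\psi_i,$$
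for a fixed $w$. Orthonormality and $\|D_j\|_\infty\le2$ show that $M$ has operator norm at most 1. By Assumption 1(b),
$$\tau^2=\tfrac14\int D_j^2\sum_{i\in I_l}\psi_i^2\,d\mu\ge c_0\delta^2N_l/4.$$
Put $\varrho=t\sqrt{c_0}\,\lambda_js_l\delta/4$. Lemma 5 gives $P(\|T_fD\|\le2\varrho)\le Ce^{-c_3\delta^2N_l}$.

Now cover $\mathcal D$ by $\exp\{2\mathcal H(\varrho/(2C_1))\}$ sets of diameter at most $\varrho/C_1$. From each set that meets $\mathcal D_{j,\delta}$, choose one point of $\mathcal D_{j,\delta}$. These points do not depend on the signs. If the infimum in (5) is less than $\varrho$, then by (4) one of them has $\|T_fD\|\le2\varrho$. A union bound finishes the proof. ∎

*Proof of Theorem 1(a).* For fixed $j$ and $\delta$, the right side of (5) tends to zero as $l\to\infty$. So almost surely the infimum is positive for all $j\ge1$ and all rational $\delta>0$.

On this event, take any sequence $D^{(n)}\in\mathcal D$ with $\|T_fD^{(n)}\|\to0$. Then $\|D_j^{(n)}\|\to0$ for each $j\ge1$. Dominated convergence and (4) give $\|D^{(n)}\|_\lambda\to0$. This proves both injectivity and uniform continuity of the inverse. ∎

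*Proof of Theorem 1(b).* For a small dyadic $u>0$, let $l$ be the first index with
$$N_l\ge Bu^{-q(p+2)/(q-p)},$$
where $B$ is a large constant. Apply (5) with $\delta=u/\lambda_j$.

The entropy term is at most $Cu^{-p}N_l^{p/q}$. Since the $\lambda_j$ are bounded,
$$\delta^2N_l\ge cu^2N_l\ge cB^{1-p/q}u^{-p}N_l^{p/q}.$$
For large $B$, the probability in (5) is therefore at most $C\exp(-cu^{-p})$. The set $\mathcal D_{j,u/\lambda_j}$ is empty unless $\lambda_j\ge u/2$, which leaves at most $C/u$ indices $j$. Also $us_l\ge cu^{(q+2)/(q-p)}$, because $N_{l+1}\le CN_l$.

Write $U(D)=\sup_{j\ge1}\lambda_j\|D_j\|$. By Borel–Cantelli, almost surely the following holds for all small dyadic $u$ and all $D\in\mathcal D$:
$$U(D)>u\quad\Longrightarrow\quad\|T_fD\|\ge cu^{(q+2)/(q-p)}.$$
As $U$ is bounded on $\mathcal D$, this gives $U(D)\le C(f)\|T_fD\|^{(q-p)/(q+2)}$. Finally,
$$\sum_{j\ge1}\lambda_j\|D_j\|\le\sum_{j\ge1}\min\{U(D),2\lambda_j\}\le U(D)^{1-r}\sum_{j\ge1}(2\lambda_j)^r.$$
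Combining this with (4) and $\|T_fD\|\le2$ proves (3). ∎

*Proof of Remark 1.* Condition on $f$. By (4), $T_f\mathcal G$ is covered by $\exp\{\mathcal H(ts_l/(4C_1))\}$ sets of diameter at most $ts_l/4$. Apply Lemma 5 to block $l$ of the series added to $m$, for which $\tau^2=N_l$. The probability that $m$ is within $ts_l/4$ of $T_f\mathcal G$ is at most $C\exp\{\mathcal H(ts_l/(4C_1))-N_l/256\}$, which tends to zero. ∎

### A.2 Proof of the Hölder threshold

We first check Example 3. Let $\varphi$ be the scaling function and $\Phi=\sum_{z\in\mathbb Z^d}\varphi(\cdot-z)^2$. The translates of $\varphi$ sum to one, and only boundedly many are non-zero at any point. So $\Phi$ is bounded above and away from zero.

For a block consisting of levels $v,\dots,v'-1$, with $v$ large,
$$\sum_{i\in I_l}\psi_i(x)^2=2^{dv'}\Phi(2^{v'}x)-2^{dv}\Phi(2^vx).$$
This gives Assumption 1(b) once $v'-v$ is a large enough constant. Part (c) follows from $\sum_{i\in I_l}|\psi_i|\le C\sqrt{N_l}$. The coefficients at level $v$ are of order $2^{-v(\beta+d/2)}$, so the $C^\beta$ bound is the standard wavelet characterisation for non-integer $\beta$.

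**Lemma 7.** Let $\mathcal F\subset L^2(\mu)$ be convex and symmetric, with entropy at most $C\varepsilon^{-p}$ for all $\varepsilon>0$. Suppose $\sum_j\lambda_j^r<\infty$ for $r=p/(1+p)$. Then the class
$$\mathcal G=\{k:|k|\le1,\ k(y,\cdot)\in\mathcal F\text{ for all }y\}$$
has $\mathcal H(\varepsilon)\le C'\varepsilon^{-p}$.

*Proof.* Since $\int|e_j|\,d\nu\le1$, each $k_j$ lies in the closure of $\mathcal F$. Cover the $j$th coordinate by sets of diameter $\varepsilon_j=\varepsilon\lambda_j^{r-1}/\sum_i\lambda_i^r$. The product sets have $\|\cdot\|_\lambda$-diameter at most $\sum_j\lambda_j\varepsilon_j=\varepsilon$. As $(1-r)p=r$, the logarithm of their number is at most $C\sum_j\varepsilon_j^{-p}\le C'\varepsilon^{-p}$. ∎

*Proof of Theorem 2.* (a) A ball in $C^\gamma$ has entropy $O(\varepsilon^{-d/\gamma})$ (Kolmogorov and Tikhomirov, 1959). Choose $p$ with
$$\max\{d/\gamma,\ r_0/(1-r_0)\}\le p<d/\beta=q.$$
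By Lemma 7 and Theorem 1, $T_f$ is almost surely injective on
$$\{k:|k|\le1,\ \sup_y\|k(y,\cdot)\|_{C^\gamma}\le L\},$$
simultaneously for all integers $L$ and all rational $\gamma>\beta$. The Hölder spaces are nested, so this covers every $\gamma>\beta$.

By (1), two kernels in $\mathcal K_\gamma$ with the same observed law then have the same moments almost everywhere. Hence they are equal almost everywhere. For Remark 2, use the entropy bound $O(\varepsilon^{-1/\gamma})$ for additive functions instead.

(b) Let $M_i(x)=E[Y_1^i\mid X=x]$ and $m_0(x)=E[Y_0\mid X=x]$. These lie in $C^\gamma$, by the series in (1) and the bound $\|f_j\|_{C^\gamma}\le C\lambda_j$. Define
$$K^\eta(dy'|y,x)=\big\{1+\eta(y-m_0(x))(y'-M_1(x))\big\}F_1(dy'|x).$$
This is a probability kernel, and it integrates against $f$ to $F_1$. Its $i$th moment is $M_i+\eta(y-m_0)(M_{i+1}-M_iM_1)$, so it lies in $\mathcal K_\gamma$. Taking $i=1$ gives the stated covariance.

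(c) Since $F_0(\cdot|x)$ is continuous, $g^*(\cdot|x)$ pushes it forward to $F_1(\cdot|x)$. So the point-mass kernel at $g^*$ gives the observed law. If $g^*$ has the stated smoothness, this kernel lies in $\mathcal K_\gamma$, because $C^\gamma$ is an algebra. By (a) it is the true kernel.

Conversely, suppose $Y_1=g^*(Y_0|X)$ almost surely. Then $g^*$ agrees almost everywhere with the first moment of the true kernel, which has the stated smoothness. ∎

### A.3 Proof of Proposition 3

Whenever $|k|\le1$, the quantities $\|\hat m-T_{\hat f}k\|$ and $\|m-T_fk\|$ differ by at most $\Delta$. For any $\bar k\in\mathcal G$, the definition of $\hat k$ and (4) therefore give
$$\|T_f(\hat k-\bar k)\|\le2\|m-T_f\bar k\|+2\Delta+1/n\le2C_1\|\bar k-k^*\|_\lambda+2\Delta+1/n.$$
Apply (3) and the triangle inequality, and let $\|\bar k-k^*\|_\lambda\to\eta$. Since $\eta$ is bounded, $\eta\le C\eta^\kappa$, and the first claim follows.

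For the second claim, $\|\hat m-T_{\hat f}k^*\|\le\Delta\le\bar\Delta$. Every member $k$ of the set has $\|m-T_fk\|\le2\bar\Delta$, so (3) bounds the diameter. ∎

### A.4 Proof of the minimax upper bound

**Generic baselines satisfy Assumption 2(d).** In Example 3, at each large level $v$, the vectors $2^{v(\beta+d/2)}z_Q$ are independent and uniformly bounded. Their second moment matrices are at least $cI$. An admissible cube $R$ contains at least $v^2$ cubes of level $v$. Hoeffding's inequality, applied entrywise, shows that the bound fails for this $R$ with probability at most $Ce^{-cv^2}$, for small $c_*$. There are at most $2^{vd+1}$ such cubes, so Borel–Cantelli applies.

**Scales.** Here and in Appendix A.5, let $n$ be large and $\varepsilon=\varepsilon_n$. Take $H$ and $h$ as in Theorem 4, and put
$$N=(H/h)^d,\qquad S=H^dh^{2\beta}=Nh^{2\beta+d}.$$
Then
$$V_1:=n\varepsilon^2S\asymp n\varepsilon^{A_1},\qquad V_2:=n^2\varepsilon^2Sh^{2\beta+d}\asymp(n\varepsilon^{A_2})^2,\qquad\min(V_1,V_2)\asymp1.\tag{6}$$
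In particular,
$$S/n+N/n^2\le C\varepsilon^2S^2.\tag{7}$$
The ratio $H/h$ grows like a power of $n$.

**Step 1: a linear model for the wavelet coefficients.** For $g\in C^\gamma$ and a cube $Q$ of side $h$,
$$|\langle gf_j,\psi_Q\rangle|\le Ch^{d/2}\big(h^\beta\sup_Q|g|+h^\gamma[g]_\gamma\big),\qquad0\le j\le J.\tag{8}$$
To see this, let $\bar g$ and $\bar f_j$ be the Taylor polynomials of $g$ and $f_j$ at $x_Q$. Write
$$gf_j=g(f_j-\bar f_j)+(g-\bar g)\bar f_j+\bar g\bar f_j.$$
The first two terms give the two parts of (8). The last is annihilated by $\psi_Q$. For $j=0$ the first term vanishes, so $|\langle g,\psi_Q\rangle|\le Ch^{\gamma+d/2}[g]_\gamma$.

Let $Z$ and $w$ be the expectations of $\hat Z^{(s)}$ and $\hat w^{(s)}$, so that
$$Z_{Q,(j,\alpha)}=\langle p_\alpha f_j,\psi_Q\rangle,\qquad w_Q=\langle m,\psi_Q\rangle.$$
Let $P_j=\sum_\alpha\theta_{j,\alpha}p_\alpha$ be the Taylor polynomial of $k_j$ at $x_0$. The vector $\theta$ is bounded, and $\theta_{j,0}=k_j(x_0)$. By (1),
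$$(w-Z\theta)_Q=\langle k_0,\psi_Q\rangle+\sum_{j=1}^J\langle(k_j-P_j)f_j,\psi_Q\rangle.$$
By (8), this is $O(h^{d/2}(h^\gamma+H^\gamma h^\beta))=O(\varepsilon h^{\beta+d/2})$. Applying (8) also to the entries of $Z$, we obtain
$$|w-Z\theta|^2\le C\varepsilon^2S,\qquad|z|^2\le CS\ \text{ for each column }z\text{ of }Z.\tag{9}$$

**Step 2: the design is well conditioned.** Let $\vartheta$ be a unit vector, and let $\Pi=(\sum_\alpha\vartheta_{j,\alpha}p_\alpha)_{j=1}^J$ be the associated vector of polynomials. Divide $R$ into dyadic cubes $R'$ of side $H/B$, where $B$ is a large fixed power of two.

For $Q\subset R'$, apply (8) to the polynomials $\Pi_j-\Pi_j(x_{R'})$, whose seminorm $[\cdot]_\gamma$ is zero. This gives
$$(Z\vartheta)_Q=\Pi(x_{R'})^\top z_Q+O(h^{\beta+d/2}/B).$$
For large $n$, Assumption 2(d) applies to every $R'$. Hence
$$|Z\vartheta|\ge\Big(c_*h^{2\beta}\sum_{R'}\mu(R')\,|\Pi(x_{R'})|^2\Big)^{1/2}-C\sqrt S/B.$$
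We have $\int_R|\Pi|^2\ge cH^d$, uniformly in $\vartheta$ and $x_0$, and the Riemann sum above differs from this integral by $O(H^d/B)$. Fixing $B$ large yields
$$Z^\top Z\succeq cS\,I.\tag{10}$$

**Step 3: the noise.** Each column of $\hat Z^{(s)}$, and the vector $\hat w^{(s)}$, has covariance at most $(C/n)I$. Indeed, the variance of its inner product with a vector $a$ is at most $(C/n)\|\sum_Qa_Q\psi_Q\|^2=C|a|^2/n$.

Suppose $\zeta,\zeta'\in\mathbb R^N$ are independent and centred, with covariances at most $(C/n)I$. Then for fixed $z,z'$,
$$\operatorname{Var}\big((z+\zeta)^\top(z'+\zeta')\big)\le C\big\{(|z|^2+|z'|^2)/n+N/n^2\big\}.$$
Put $\hat G=\hat Z^{(1)\top}\hat Z^{(2)}$. The two halves are independent, so (7) and (9) give
$$E\|\hat G-Z^\top Z\|_{\mathrm{op}}^2\le C\varepsilon^2S^2,\qquad E\big|\hat Z^{(1)\top}(\hat w^{(2)}-\hat Z^{(2)}\theta)\big|^2\le C\varepsilon^2S^2.$$
The second bound includes the squared mean $|Z^\top(w-Z\theta)|^2\le C\varepsilon^2S^2$.

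By (10) and Chebyshev's inequality, $\|\hat G^{-1}\|_{\mathrm{op}}\le C/S$ outside an event of probability $C\varepsilon^2$. Off that event, before projection,
$$\hat\theta-\theta=\hat G^{-1}\hat Z^{(1)\top}(\hat w^{(2)}-\hat Z^{(2)}\theta).$$
Projection does not increase the error, and it keeps the error bounded on the exceptional event. Therefore $E|\hat\theta-\theta|^2\le C\varepsilon^2$.

**Step 4: the intercept.** Let $Z_W$ and $w_W$ be the expectations of $\hat Z_W$ and $\hat w_W$. Then
$$\hat k_0-k_0(x_0)=(\hat w_W-w_W)-(\hat Z_W-Z_W)^\top\hat\theta-Z_W^\top(\hat\theta-\theta)+\big(w_W-Z_W^\top\theta-k_0(x_0)\big).$$
Since $|W|\le CH^{-d}$ and $\hat\theta$ is bounded, the first two terms have mean square at most $C/(nH^d)\le C/(nS)\le C\varepsilon^2$. The third is controlled by Step 3, because $Z_W$ is bounded. The last equals
$$\int W\Big\{k_0+\sum_{j=1}^J(k_j-P_j)f_j\Big\}-k_0(x_0)=O(H^\gamma)=O(\varepsilon).$$
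This proves the upper bound. ∎

### A.5 Proof of the minimax lower bound

We compare two mixtures of laws in $\mathcal P$ that share the same prior on the baseline.

**Step 1: the baselines.** For a dyadic cube $Q$ of level $v\ge0$, let $j(Q)\in\{1,\dots,J\}$ be congruent modulo $J$ to the first coordinate of $2^vx_Q$. Put $\sigma_Q=t2^{-v(\beta+d/2)}$. With independent uniform signs $\xi_Q$, set
$$f(y|x)=1+\sum_Q\sigma_Q\xi_Q\psi_Q(x)e_{j(Q)}(y).$$
For a small fixed $t$, this is a density bounded below and it satisfies Assumption 2(c).

Each $z_Q$ is $\pm\sigma_Q$ times a coordinate vector. If $v_0^2\ge J$, then in an admissible cube $R$ each value of $j(Q)$ occurs for at least a fraction $1/(2J)$ of the subcubes of level $v$. So Assumption 2(d) holds for all signs whenever $c_*\le t^2/(2J)$.

**Step 2: the kernels.** Write $h=2^{-v_h}$ and $f_1=f_1^<+f_1^\ge$, where $f_1^<$ collects the levels below $v_h$. Let $\chi(x)=\chi_0((x-x_0)/H)$, where $\chi_0$ is a smooth bump supported in $[-1,1]^d$ with $0\le\chi_0\le1$ and $\chi_0(0)=1$. Put
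$$\tilde\phi=\phi-\int\phi\,d\nu,\qquad V_\phi=\int\tilde\phi^2\,d\nu>0,\qquad\delta=c'\varepsilon,$$
with $c'$ a small constant. The two hypotheses are
$$K^0(dy'|y,x)=\nu(dy'),\qquad K^1(dy'|y,x)=\big\{1+\delta\chi(x)\big(e_1(y)-f_1^<(x)\big)\tilde\phi(y')\big\}\nu(dy').$$
Under $K^0$, the function $k^\phi$ is constant. Under $K^1$,
$$k_0=\int\phi\,d\nu-\delta V_\phi\chi f_1^<,\qquad k_1=\delta V_\phi\chi,$$
and all other coefficients vanish.

We have $\|\chi\|_{C^\gamma}\le CH^{-\gamma}$. By Leibniz's rule, $\chi$ times the level-$v$ part of $f_1$ has $C^\gamma$ norm at most $C2^{-v\beta}(2^{v\gamma}+H^{-\gamma})$. Summing over $v<v_h$ gives
$$\|\chi f_1^<\|_{C^\gamma}\le C(h^{\beta-\gamma}+H^{-\gamma})\le C/\varepsilon.$$
Thus both hypotheses lie in $\mathcal P$ for small $c'$, and their values of $k_1(x_0)$ differ by $\delta V_\phi$.

Under $K^0$, a treated outcome has law $\nu$. Under $K^1$, it has $\nu$-density $1+\delta g_\xi(x)\tilde\phi(y')$, where
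$$g_\xi=\chi f_1^\ge=\chi\sum_{Q\in\mathcal Q}\sigma_Q\xi_Q\psi_Q.$$
Here $\mathcal Q$ is the set of cubes of level at least $v_h$ that have $j(Q)=1$ and meet the support of $\chi$. Counting cubes level by level,
$$\sum_{Q\in\mathcal Q}\sigma_Q^2\le CS,\qquad\max_{Q\in\mathcal Q}\sigma_Q^2\le Ch^{2\beta+d}.\tag{11}$$

**Step 3: what the untreated sample reveals.** Define probabilities
$$\omega_v=\tfrac12(1-2^{-\beta})\big(2^{-v\beta}+2^{-(v-v_h)\beta}\mathbf 1\{v\ge v_h\}\big),\qquad v\ge0.$$
An untreated outcome can be generated in two stages. First draw a label $v$ with probability $\omega_v$. Then draw $Y$ from the density
$$1+\omega_v^{-1}\sigma_Q\xi_Q\psi_Q(X)e_{j(Q)}(y),$$
where $Q$ is the level-$v$ cube containing $X$. This density is non-negative for small $t$, because $\omega_v\ge c2^{-v\beta}$.

We reveal the labels, which can only help the estimator. Let $\mathcal C$ consist of all treatment indicators, together with the covariates, labels and outcomes of the untreated units. The law of $(\xi,\mathcal C)$ is the same under both hypotheses.

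Each untreated outcome now depends on a single sign. Hence the signs are independent given $\mathcal C$. Write $\bar\xi_Q=E[\xi_Q\mid\mathcal C]$.

By Pinsker's inequality, $E\bar\xi_Q^2$ is at most twice the mutual information $I(\xi_Q;\mathcal C)$. Given covariates, treatments and labels, this information is at most the sum of the $\chi^2$-divergences from $\nu$ of the outcomes that depend on $\xi_Q$. For $Q\in\mathcal Q$ of level $v$, this gives
$$E\bar\xi_Q^2\le2n\,\omega_v\int\rho_0\,\omega_v^{-2}\sigma_Q^2\psi_Q^2\le\frac{Cn\sigma_Q^2}{\omega_v}\le Cnh^{2\beta+d}.\tag{12}$$

**Step 4: the divergence.** Given $\mathcal C$, there are $n_1\le n$ treated units. Their covariates have density $\bar\rho_1=\rho_1/\int\rho_1$. Let $\xi,\xi'$ be independent draws from the posterior given $\mathcal C$. Let $\chi^2_{\mathcal C}$ be the $\chi^2$-divergence of the conditional law of the treated sample under $K^1$ from that under $K^0$. Then
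$$1+\chi^2_{\mathcal C}=E\Big[\Big(1+\delta^2V_\phi\int g_\xi g_{\xi'}\bar\rho_1\Big)^{n_1}\,\Big|\,\mathcal C\Big]\le E\big[\exp(\xi^\top\Omega\xi')\mid\mathcal C\big].$$
Here $\Omega=\Sigma\Gamma\Sigma$ is indexed by $\mathcal Q$, with
$$\Sigma=\operatorname{diag}(\sigma_Q),\qquad\Gamma_{QQ'}=n_1\delta^2V_\phi\int\chi^2\bar\rho_1\psi_Q\psi_{Q'}.$$
Orthonormality gives $0\preceq\Gamma\preceq Cn\delta^2I$. By (11), any sequences $a,a'$ with entries in $[-1,1]$ satisfy
$$|a^\top\Omega a'|\le Cn\delta^2S,\qquad|\Omega a|^2\le Cn^2\delta^4h^{2\beta+d}S.\tag{13}$$

Let $\mathrm{KL}$ be the divergence between the two mixtures for the whole sample. The chain rule gives $\mathrm{KL}\le E\log(1+\chi^2_{\mathcal C})$. The first bound in (13) yields
$$\mathrm{KL}\le Cc'^2V_1.$$

For a second bound, apply Hoeffding's lemma to the independent coordinates of $\xi'$, and then to those of $\xi$. This gives
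$$\log(1+\chi^2_{\mathcal C})\le\bar\xi^\top\Omega\bar\xi+\sup_a|\Omega a|^2\le Cn\delta^2\sum_{Q\in\mathcal Q}\sigma_Q^2\bar\xi_Q^2+Cn^2\delta^4h^{2\beta+d}S.$$
Taking expectations and using (11) and (12),
$$\mathrm{KL}\le Cn^2\delta^2Sh^{2\beta+d}=Cc'^2V_2.$$

By (6), $\mathrm{KL}\le Cc'^2\min(V_1,V_2)\le1/2$ for small $c'$. The two mixtures are then within total variation distance $1/2$. By Le Cam's two-point bound for mixtures, every estimator of $k_1(x_0)$ has maximal absolute risk at least $c\delta V_\phi\asymp\varepsilon_n$. The $L^2(\nu)$ error of $\hat k$ is at least the error in its $e_1$ coefficient, so the lower bound follows. ∎
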